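# Symmetric ideals of bounded degree: polynomial bounds, polynomial-time algorithms, and their limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how complicated an ideal stable under permutations of $n$ variables can be when the degree of its generators is fixed. In characteristic zero, its Castelnuovo–Mumford regularity and the degrees of its membership certificates are bounded by a polynomial in $n$. Over the rationals, membership, the Hilbert series and all graded Betti numbers can be computed in polynomial time. The proofs rest on a relation, valid over every field, between a symmetric ideal, an ideal of invariants and a Specht ideal. The phenomenon is confined to one set of variables: with two sets, the regularity can be doubly exponential.

## 1. Introduction

Consider an ideal $I$ of $\mathbb K[X_1,\dots,X_n]$ that is stable under the symmetric group $S_n$ and generated in degree at most $d$. We regard $d$ as fixed and $n$ as large. Without symmetry, such ideals can be intractable. The examples of Mayr and Meyer [13] need membership certificates of degree doubly exponential in $n$, and they have doubly exponential regularity [3]. This article asks how much of that complexity survives symmetry.

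For real solutions, much is known. Timofte's degree principle [20, 18] reduces the existence of a solution to polynomially many problems in boundedly many variables. This leads to polynomial-time algorithms for real root finding [19] and for low-degree cohomology [1]. Moustrou, Riener and Verdure [14] found an algebraic counterpart: if $I$ contains a polynomial whose leading form involves few variables, then $I$ contains a Specht ideal. Their method has recently been extended to several sets of variables [7].

The finer invariants of $I$ have mostly been studied along chains, obtained by letting ever larger symmetric groups act on fixed polynomials. Le, Nagel, Nguyen and Römer conjectured that the regularity is eventually linear along a chain [10]. Murai [15] and Raicu [17] proved this for monomial ideals in one set of variables, and stable Hilbert series are studied in [4]. These results concern one chain at a time, and a chain cannot have a generator such as $X_1+\dots+X_n$. For the class of all symmetric ideals generated in degree $d$, we know of no earlier bound better than the doubly exponential one.

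We prove three results.

- In characteristic zero, every such homogeneous ideal has regularity at most $n^{C(d)}$. Homogeneous or not, every $f\in I$ has a certificate of degree at most $\deg f+n^{C(d)}$ (Theorem 2 and Corollary 2).
- Over $\mathbb Q$, membership and all graded Betti numbers can be computed in time polynomial in the bit size of the input (Theorem 3).
- Both features of the bound are necessary. If boundedly many fixed variables are allowed, as they are in Theorem 2, then $C(d)$ must tend to infinity (Theorem 4). For the diagonal action on two sets of variables, the regularity can be doubly exponential in $n$ (Theorem 5).

Section 2 fixes notation. Section 3 removes the sparsity hypothesis of [14], at the price of an ideal of invariants. Section 4 proves the degree bounds, Section 5 contains the applications, and Section 6 the lower bounds.

## 2. Preliminary notations and definitions

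### Symmetric ideals

Fix $d\geq1$ and let $n\geq2$. We work in
$$R=\mathbb K[Z_1,\dots,Z_h,X_1,\dots,X_n],\qquad 0\leq h\leq d,$$
where $S_n$ permutes the $X_i$ and fixes the $Z_j$. The fixed variables allow us to homogenize. An ideal is *symmetric* if it is $S_n$-stable. We write $e_j$ and $p_j$ for the elementary symmetric polynomials and power sums in the $X_i$.

A quantity is *bounded* if it is at most a function of $d$. It is *polynomially bounded* if it is at most $n^C$ with $C$ bounded. The field has characteristic zero, except in Section 3 and in Corollary 1 i).

### Specht ideals

For $S\subset\{1,\dots,n\}$, let $\Delta(S)$ be the product of the $X_i-X_j$ over $i<j$ in $S$. The Specht polynomial of a tableau is the product of the $\Delta(S)$ over its columns $S$. Those of shape $\lambda$ generate the Specht ideal $I^{\rm sp}_\lambda$. We put
$$\mathfrak a_k=\big(\Delta(S):|S|=k+1\big).$$
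This is the Specht ideal of the hook $(n-k,1^k)$, and it is zero if $k\geq n$. We use two facts, valid over every field.

- **(S1)** If $\mu$ dominates $\lambda$, then $I^{\rm sp}_\lambda\subset I^{\rm sp}_\mu$ [14, Theorem 1].
- **(S2)** The ideal $\mathfrak a_k$ is radical [11, 16]. Its zeros are the points with at most $k$ distinct $X$-coordinates.

### Regularity and torsion

The regularity of a graded module $L$ over a polynomial ring is the largest $j-i$ with $\operatorname{Tor}_i(L,\mathbb K)_j\neq0$. It is also the largest $j+i$ such that the local cohomology $H^i(L)_j$ at the irrelevant ideal is nonzero.

For a ring element $z$, let $\nu_z(L)$ be the least $k$ such that $z^k$ kills every element of $L$ that is killed by some power of $z$. This number does not increase under localization or passage to submodules. It is subadditive in short exact sequences.

**Lemma 1.** *Let $\mathfrak c$ be a homogeneous ideal generated in degree at most $\delta$ in a standard graded polynomial ring $P$ with $D$ variables. Put $\gamma=2(\delta^2/2+\delta)^{2^{D-1}}$. Then all shifts in the minimal resolution of $P/\mathfrak c$ are at most $D\gamma$, and $\nu_z(P/\mathfrak c)\leq\gamma$ for every variable $z$.*

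*Proof.* By Dubé's theorem [6], every reduced Gröbner basis of $\mathfrak c$ has degree at most $\gamma$. Taylor's resolution of the initial ideal gives the first claim. For the second, use the reverse lexicographic order with $z$ last. Dividing each basis element by its largest power of $z$ then gives generators of $\mathfrak c:z^\infty$. ∎

A weighted polynomial ring embeds in a standard graded one by sending a variable $y$ of weight $j$ to $y^j$. The extension is finite and free, so Lemma 1 also gives bounds in the weighted case.

**Lemma 2.** *Let $T$ be a polynomial ring in at most $D$ variables of weights between $1$ and $D$. Let $L$ be a nonnegatively graded $T$-module with generators and relations in degree at most $\delta$, and with $\dim L_t\leq g$ for $t\leq\delta$, where $g,\delta\geq1$. There is $C=C(D)$ such that the local cohomology of $L$ vanishes in degrees above $(2g\delta)^C$, and $\nu_z(L)\leq(2g\delta)^C$ for every variable $z$ of weight one.*

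*Proof.* By the extension just described, we may assume that all weights are one. This multiplies $g$ by at most $D^D$. The module $L/L_{\geq\delta}$ lives in degrees below $\delta$, so it suffices to treat $L_{\geq\delta}$.

This module is generated by a basis $m_1,\dots,m_k$ of $L_\delta$, subject to linear relations $\sum\ell_jm_j=0$. Let $\mathfrak c\subset T[u,v]$ be generated by $(u,v)^{k+1}$ and the corresponding forms $\sum\ell_ju^jv^{k-j}$. Then $T[u,v]/\mathfrak c$ is finite over $T$. Its part of degree $k$ in $u,v$ has $L_{\geq\delta}$, shifted by $\delta-k$, as a direct summand over $T$. Apply Lemma 1 to $\mathfrak c$. ∎

## 3. Invariants and Specht polynomials in symmetric ideals

In this section $\mathbb K$ is any field and $n\geq d$. We set
$$A=\mathbb K[Z_1,\dots,Z_h,e_1,\dots,e_d],\qquad r=d(d+3)/2.$$
The ring $R$ is free over $R^{S_n}$, and hence over $A$. Expand a polynomial of degree at most $d$ in a homogeneous basis of $R$ over $R^{S_n}$. Its coefficients have degree at most $d$, so they lie in $A$.

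**Definition.** Let $I$ be a symmetric ideal generated in degree at most $d$. Its *coefficient ideal* $J\subset A$ is generated by the coefficients of all elements of $I$ of degree at most $d$.

The ideal $J$ does not depend on the basis, because the relevant entries of a change of basis lie in $A$. It is homogeneous if $I$ is.

**Theorem 1.** *Let $I\subset R$ be a symmetric ideal generated in degree at most $d$, with coefficient ideal $J$. Then*
$$\mathfrak a_r\,J\ \subset\ \mathfrak a_1\mathfrak a_2\cdots\mathfrak a_d\,J\ \subset\ I\ \subset\ JR.$$

For example, $I=(e_1X_1,\dots,e_1X_n)$ contains no Specht ideal, and $J=(e_1)$.

The proof uses divided differences, which are applied to equivariant systems in [5, 8]. We recall from [12] that the Schubert polynomials $\mathfrak S_w$, $w\in S_n$, form a basis of $R$ over $R^{S_n}$, and that $\deg\mathfrak S_w$ is the length $\ell(w)$. For $\ell(w)\leq\ell(v)$, the divided difference $\partial_v\mathfrak S_w$ equals $1$ if $w=v$ and $0$ otherwise.

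**Proposition 1.** *If $I$ is symmetric, $f\in I$ and $v\in S_n$, then $\Delta\cdot\partial_vf\in I$ for some Specht polynomial $\Delta$ whose shape has first row of length at least $n-\ell(v)$.*

*Proof.* Let $G$ be generated by the simple transpositions occurring in a reduced word for $v$. It is a product of symmetric groups on disjoint intervals, and it has at least $n-\ell(v)$ orbits on $\{1,\dots,n\}$. Let $\Delta$ be the Specht polynomial having these orbits as columns, and put
$$\partial_G=\Delta^{-1}\sum_{\sigma\in G}\operatorname{sgn}(\sigma)\sigma.$$
The pairing $(a,b)\mapsto\partial_G(ab)$ on $R$ is perfect over $R^G$ [12, Chapter V]. Choose dual bases $(b_k)$ and $(b_k^*)$, so that $f=\sum_k\partial_G(b_k^*f)\,b_k$. Since $\partial_v$ is $R^G$-linear,
$$\Delta\cdot\partial_vf=\sum_k\partial_v(b_k)\sum_{\sigma\in G}\operatorname{sgn}(\sigma)\,\sigma(b_k^*f)\in I.\qquad∎$$

*Proof of Theorem 1.* The last inclusion holds by definition. The first holds because a set of size $r+1$ contains disjoint subsets of sizes $2,3,\dots,d+1$.

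For the middle inclusion, write $f=\sum_wc_w(f)\mathfrak S_w$ for each $f\in I$ of degree at most $d$. Let $J_\ell\subset A$ be generated by all the $c_w(f)$ with $\ell(w)\geq\ell$. Thus $J_0=J$ and $J_{d+1}=0$. If $\ell(v)=\ell$, then
$$\partial_vf\equiv c_v(f)\pmod{J_{\ell+1}R}.$$
By Proposition 1, the ideal $(I+J_{\ell+1}R):c_v(f)$ contains a Specht polynomial of a shape $\lambda$ with $\lambda_1\geq n-\ell$. This ideal is symmetric, since $c_v(f)$ is invariant. It therefore contains $I_\lambda^{\rm sp}$, and by (S1) it contains $\mathfrak a_\ell$. Hence
$$\mathfrak a_\ell J_\ell\subset I+J_{\ell+1}R\qquad(0\leq\ell\leq d).$$
As $\mathfrak a_0=R$, chaining these inclusions proves the theorem. ∎

## 4. Polynomial degree bounds

**Theorem 2.** *For every $d$ there is a computable $C=C(d)$ with the following property. Let $\mathbb K$ have characteristic zero, and let $I\subset R$ be a homogeneous symmetric ideal generated in degree at most $d$. Then*
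$$\operatorname{reg}I\leq n^C,\qquad \nu_{Z_j}(R/I)\leq n^C\quad(1\leq j\leq h).$$

For $n\leq r$ this follows from Lemma 1, so assume $n>r$. Consider the exact sequence
$$0\to M\to R/I\to R/JR\to0,\qquad M=JR/I.$$

The ring $A$ has boundedly many variables. So there is a bounded $d_1\geq d$ that exceeds all shifts in the minimal resolution of $J$, and all $\nu_{Z_j}(A/J)$. Since $R$ is free over $A$, the same bounds hold for $JR$ and $R/JR$. Theorem 2 thus reduces to the following statement.

**Proposition 2.** *The numbers $\operatorname{reg}M$ and $\nu_{Z_j}(M)$ are polynomially bounded.*

*Proof.* Let $c_1,\dots,c_s$ be minimal homogeneous generators of $J$. Their number is bounded. Put $F=\bigoplus_jR(-\deg c_j)$, with $S_n$ fixing the basis. Let $N$ be the preimage of $I$ under the equivariant surjection $F\to JR$.

Then $M=F/N$. The module $N$ is generated by the syzygies of the $c_j$ and by lifts of the generators of $I$, so it is generated in degree at most $d_1$. By Theorem 1,
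$$\mathfrak a_rF\subset N.\tag{1}$$

*Step 1: multiplicities.* Let $V=\mathbb K^r$, and index the standard basis of $V^{\otimes n}$ by words $w\in\{1,\dots,r\}^n$. The substitutions $X_i\mapsto a_{w_i}$, one for each word, define an equivariant map
$$R\longrightarrow\mathbb K[Z,a_1,\dots,a_r]\otimes V^{\otimes n}.\tag{2}$$
By (S2), its kernel is $\mathfrak a_r$.

The multiplicity of the Specht module $S^\lambda$ in $V^{\otimes n}$ is the number of semistandard tableaux of shape $\lambda$ with entries at most $r$. This is at most $(n+1)^{r^2}$. Put $M_\lambda=\operatorname{Hom}_{S_n}(S^\lambda,M)$. Then (1) and (2) give
$$\dim(M_\lambda)_t\leq s\,(t+1)^{h+r}(n+1)^{r^2}.\tag{3}$$

*Step 2: an integral equation.* Let $T=\mathbb K[Z,y_1,\dots,y_r]$ with $\deg y_j=j$. It acts on $M$ through $y_j\mapsto p_j$.

Take positive integers $m_1,\dots,m_k$ with sum $n$, where $k\leq r$. The forms
$$\pi_j=m_1a_1^j+\dots+m_ka_k^j\qquad(1\leq j\leq k)$$
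have no common zero except the origin. Indeed, after merging equal values of the $a_i$ and discarding the value zero, we obtain a Vandermonde system with a solution in positive integers, which is impossible. Thus $\mathbb K[a_1,\dots,a_k]$ is free of rank $k!$ over $\mathbb K[\pi_1,\dots,\pi_k]$.

Let $\chi_m(x;y)$ be the characteristic polynomial of multiplication by $a_1$, with $y_j$ written for $\pi_j$. Let $\chi\in T[x]$ be the product of the $\chi_m$ over all $(m_1,\dots,m_k)$. It is homogeneous, monic in $x$, and of degree at most $r!\,n^r$.

The polynomial $\chi(X_i;p_1,\dots,p_r)$ vanishes under each substitution in (2). To see this, take for $m$ the multiplicities of the letters occurring in $w$, with the letter $w_i$ listed first. Hence this polynomial lies in $\mathfrak a_r$.

*Step 3: a presentation over $T$.* By Step 2 and (1), $M$ is a module over
$$B=T[X_1,\dots,X_n]\big/\big(\chi(X_1;y),\dots,\chi(X_n;y)\big).$$
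Over $B$ it is presented by the basis of $F$, the generators of $N$, and the relations $y_j=p_j$ on each basis element. The ring $B$ is free over $T$, with a finite basis of monomials of degree at most $n\deg\chi$. So $M$ is a finite $T$-module with generators and relations in degree at most
$$\delta=n\deg\chi+d_1+r.$$

The actions of $T$ and $S_n$ commute, so $M=\bigoplus_\lambda S^\lambda\otimes M_\lambda$ as a $T$-module. Each $M_\lambda$ is a direct summand of $M$, and so it is also presented in degree at most $\delta$.

Now $T$ has boundedly many variables, and $\delta$ is polynomially bounded. By (3), Lemma 2 applies to each $M_\lambda$ with a polynomially bounded $g$. This bounds $\nu_{Z_j}(M)$ and the degrees of the local cohomology of $M$ over $T$. Since $M$ is finite over $T$, its local cohomology over $R$ is the same, and it vanishes in cohomological degree above $h+r$. ∎

The proof gives $C(d)=2^{O(d^2)}$.

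## 5. Applications

### 5.1. Solutions with few distinct coordinates

Theorem 1 yields a degree principle with no sparsity hypothesis.

**Corollary 1.** *Let $I\subset\mathbb K[X_1,\dots,X_n]$ be a symmetric ideal generated in degree at most $d\leq n$.*

*i) Over any field, a point with more than $d$ distinct coordinates lies in $V(I)$ if and only if it lies in $V(JR)$.*

*ii) If $\mathbb K$ is algebraically closed of characteristic zero and $V(I)\neq\emptyset$, then $V(I)$ contains a point with at most $d$ distinct coordinates.*

*Proof.* The ideal $\mathfrak a_1\cdots\mathfrak a_d$ does not vanish at a point with more than $d$ distinct coordinates, which gives i).

For ii), we may now assume that some $x$ lies in $V(JR)$. Fix positive integers $m_1,\dots,m_d$ with sum $n$. The map $(\pi_1,\dots,\pi_d)$ of Step 2 is finite, hence surjective. So some point with at most $d$ distinct coordinates has the same values of $p_1,\dots,p_d$ as $x$. It lies in $V(JR)\subset V(I)$. ∎

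### 5.2. Membership certificates

Let $f_1,\dots,f_k\in\mathbb K[X_1,\dots,X_n]$ have degree at most $d$, and let $I$ be generated by their orbits. Write $\tilde f$ for the homogenization of $f$ with a fixed variable $Z$. Let $\tilde I$ be generated by the orbits of the $\tilde f_i$.

**Corollary 2.** *Every $f\in I$ can be written as $f=\sum g_{\sigma,i}\,\sigma f_i$, where each term has degree at most $\deg f+n^{C(d)}$. In particular, if $I$ has no zero over $\overline{\mathbb K}$, there is a Nullstellensatz certificate of degree at most $n^{C(d)}$.*

*Proof.* Some power of $Z$ multiplies $\tilde f$ into $\tilde I$. By Theorem 2, $Z^{n^C}\tilde f\in\tilde I$. Set $Z=1$. ∎

### 5.3. Polynomial-time algorithms

There are exponentially many monomials of degree $n$, so the degree bounds alone do not give efficient algorithms. We never write down a certificate or a resolution.

**Theorem 3.** *Fix $d$. Given $f_1,\dots,f_k\in\mathbb Q[X_1,\dots,X_n]$ of degree at most $d$ in dense representation, let $I$ be the ideal generated by their orbits. The following can be done deterministically in time polynomial in the bit size of the input:*

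*i) decide whether a further given polynomial $f$ of degree at most $d$ lies in $I$;*

*ii) if the $f_i$ are homogeneous, compute all graded Betti numbers of $I$, and hence the Hilbert series, dimension, degree, depth and regularity of the quotient.*

We represent large subspaces as images of equivariant operators. That such operators form an algebra of polynomial dimension is familiar from semidefinite programming; see [9]. We need a version with signs.

Let $U=\bigwedge(\mathbb Q^n)\otimes V^{\otimes n}$. Its standard basis, which we declare orthonormal, is indexed by words $b$ of length $n$ in the alphabet $\{1,\dots,r\}\times\{0,1\}$. Write $|\beta|$ for the second component of a letter $\beta$. An adjacent transposition swaps two letters $\beta,\gamma$ and multiplies by $(-1)^{|\beta||\gamma|}$.

We read a pair of words $(b,b')$ as one word in pairs of letters. Its *content* records how often each pair occurs. Fix an order on the pairs, so that there is one sorted word of each content.

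**Lemma 3.** *Let $E',E''$ be trivial representations with given bases. An equivariant map $\varphi:E'\otimes U\to E''\otimes U$ is determined by its blocks $\varphi(b,b')$ at the at most $(n+1)^{4r^2}$ sorted words. From these data, products, transposes, traces and ranks can be computed in polynomial time.*

*Proof.* Equivariance says exactly that swapping adjacent pairs $(\beta,\beta')$ and $(\gamma,\gamma')$ multiplies a block by
$$(-1)^{|\beta||\gamma|+|\beta'||\gamma'|}.$$
So each block is the sorted block of the same content, times the product of these signs over all inversions. The sorted blocks are arbitrary, except that they must vanish when a pair with $|\beta|\neq|\beta'|$ is repeated. This describes all equivariant maps, and transposes are immediate.

To compute $\sum_{b''}\varphi(b,b'')\psi(b'',b')$, choose $b''$ one letter at a time. Record the contents of the two prefixes of $(b,b'')$ and $(b'',b')$. The sign gained by appending a letter depends only on that letter, its position and these contents. Dynamic programming therefore computes the signed number of words $b''$ for each of the polynomially many pairs of contents. This gives the product, and the trace is computed in the same way.

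For the rank, put $\rho=\varphi\varphi^{\mathsf T}$ and solve $\rho^2\xi=\rho$ for an equivariant $\xi$. This is a linear system of polynomial size. Since $\rho$ is real and symmetric, a solution exists, and $\rho\xi$ is the orthogonal projection onto the image of $\rho$. Thus $\operatorname{rank}\varphi=\operatorname{tr}(\rho\xi)$. ∎

Maps on $V^{\otimes n}$, or on a single exterior power tensored with it, are covered by extending them by zero.

*Proof of Theorem 3.* For bounded $n$, Lemma 1 reduces both tasks to linear algebra of bounded dimension, so assume $n>r$. We apply the notation of Section 4 to $\tilde I$ in case i), and to $I$ in case ii).

Graded pieces of bounded degree have polynomial dimension, so they can be handled by ordinary linear algebra. The span of an orbit is found by applying adjacent transpositions until the span stabilizes. To find $J$, use the basis of monomials $X^\alpha$ with $\alpha_i\leq n-i$. In this way we obtain $c_1,\dots,c_s$ and the spaces $N_t$ for $t\leq d_1$.

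Put $E=\bigoplus_j\mathbb Q[Z,a_1,\dots,a_r](-\deg c_j)$. The map (2) induces $\iota:F\to E\otimes V^{\otimes n}$, with kernel $\mathfrak a_rF$. By (1),
$$M=\iota(F)/\iota(N).$$
We give $F$ and $E$ their orthonormal monomial bases.

We construct equivariant positive semidefinite operators $\rho^N_t$ on $E_t\otimes V^{\otimes n}$ with image $\iota(N_t)$. For $t\leq d_1$, take $\rho_t^N=\iota\Pi_t\iota^{\mathsf T}$, where $\Pi_t$ is the orthogonal projection of $F_t$ onto $N_t$. For larger $t$, put
$$\rho^N_t=\sum_YY\rho^N_{t-1}Y^{\mathsf T},$$
where $Y$ runs over the variables of $R$. This operator is equivariant. Its image is $\sum_YY\iota(N_{t-1})=\iota(N_t)$, because the image of a sum of positive semidefinite operators is the sum of their images.

On the component indexed by $w$, the variable $X_i$ acts as $a_{w_i}$. So the block of $\rho_t^N$ at $(w,w')$ depends only on the block of $\rho^N_{t-1}$ at $(w,w')$. Each step creates no new denominators and adds $O(\log n)$ bits. The sorted blocks are therefore computable in time polynomial in $t$ and the input size. We construct $\rho^F_t$, with image $\iota(F_t)$, in the same way.

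*Proof of i).* If $f\in I$, then $Z^{d_1}\tilde f\in JR$, by the choice of $d_1$. We test this in bounded degree and reject if it fails. Otherwise, choose a homogeneous preimage of $Z^{d_1}\tilde f$ in $F$, and let $G$ be the span of its orbit. By Theorem 2,
$$f\in I\iff Z^{n^C}G\subset N.$$
Represent $\iota(Z^{n^C}G)$ by an operator $\rho$ as above, in the appropriate degree $t$. The inclusion holds exactly when $\rho+\rho_t^N$ and $\rho_t^N$ have the same rank. Lemma 3 decides this.

*Proof of ii).* The Betti numbers of internal degree $j\leq d_1$ are read off from the Koszul complex in bounded degree. For $j>d_1$ all $\operatorname{Tor}_i(JR,\mathbb Q)_j$ vanish, so
$$\operatorname{Tor}_i(I,\mathbb Q)_j\cong\operatorname{Tor}_{i+1}(M,\mathbb Q)_j.$$
By Theorem 2, only $j\leq n^C+n$ matters. We need the dimensions and ranks in the Koszul complex of $M$.

First, $\dim M_t=\operatorname{rank}\rho^F_t-\operatorname{rank}\rho^N_t$. Next, the Koszul differential $\partial$ on $E\otimes U$ is equivariant and has explicit blocks. The rank of $\bigwedge^i\otimes M_t\to\bigwedge^{i-1}\otimes M_{t+1}$ equals
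$$\operatorname{rank}\Big[\ \partial\,(1_i\otimes\rho^F_t)\ \Big|\ 1_{i-1}\otimes\rho^N_{t+1}\ \Big]-\operatorname{rank}\big(1_{i-1}\otimes\rho^N_{t+1}\big),$$
where $1_i$ is the projection onto $\bigwedge^i$. Lemma 3 computes these ranks. ∎

## 6. Lower bounds

Both constructions assign types to the indices $1,\dots,n$. For $k\geq1$, let
$$q(Y)=\prod_{\tau=0}^k(Y-\tau)^2.$$
Let $\varepsilon_\tau(Y)$ and $\eta_\tau(Y)$ be the polynomials of degree below $2k+2$ that are congruent to $1$ and to $Y-\tau$, respectively, modulo $(Y-\tau)^2$, and to $0$ modulo the other squares. Put $P_\tau=\sum_i\eta_\tau(Y_i)$.

The ring $\mathbb K[Y_1,\dots,Y_n]/(q(Y_1),\dots,q(Y_n))$ is a product with one factor for each assignment of types $0,\dots,k$ to the indices. Each factor is
$$\mathbb K[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2).$$
In it, $\varepsilon_\tau(Y_i)=1$ and $\eta_\tau(Y_i)=t_i$ if $i$ has type $\tau$. Both vanish otherwise.

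### 6.1. The exponent must grow with the degree

**Theorem 4.** *Let $c\geq1$, $d=h=4c+5$ and $n\geq2c$. Some homogeneous symmetric ideal of $R$ generated in degree at most $d$ has regularity at least $(n/2c)^c$.*

We start with a system of nested counters, in the spirit of [13]. Let $m\geq2$ and $L=(m+1)^c$. In the polynomial ring
$$P=\mathbb K[u,v,\ s_0,\dots,s_c,\ f_0,\dots,f_c,\ a_1,\dots,a_c,\ b_1,\dots,b_c],$$
let $\mathfrak d$ be generated by $s_c$, $f_c$, $vs_0-uf_0$ and, for $1\leq j\leq c$,
$$s_j(a_j-b_j),\quad f_{j-1}a_j-s_{j-1}b_j,\quad(s_j-s_{j-1})a_j^m,\quad(f_j-f_{j-1})b_j^m.$$

**Lemma 4.** *The ring $P/\mathfrak d$ has a nonzero element that is killed by $u$ and $v$ and is homogeneous of degree at least $L-2$ in $u,v$.*

*Proof.* Let $H$ be the component of $P/\mathfrak d$ of degree one in the $s_j,f_j$ and of degree $m$ in each pair $a_i,b_i$. Over $\mathbb K[u,v]$ it is generated by the elements $s_j[k]$ and $f_j[k]$, where
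$$[k]=\prod_ia_i^{m-k_i}b_i^{k_i},\qquad k\in\{0,\dots,m\}^c.$$
Give these generators the *times*
$$\theta(s_j[k])=\sum_{i>j}k_i(m+1)^{i-1},\qquad\theta(f_j[k])=\theta(s_j[k])+(m+1)^j.$$
The four families of relations indexed by $j$ only identify generators of equal time.

Let $H'$ be the $\mathbb K[u,v]$-module with generators $g_0,\dots,g_L$ and relations
$$g_0=g_L=0,\qquad vg_t=ug_{t+1}\quad(0\leq t<L).$$
Sending each generator of $H$ of time $t$ to $g_t$ defines a map $H\to H'$.

This map has a section. Send $g_L$ to $0$, and for $t<L$ send $g_t$ to $s_0[k]$, where $k$ lists the digits of $t$ in base $m+1$. We check the relations. First, $s_0[0]=s_c[0]=0$. Next, suppose that $k_1=\dots=k_j=m$ and $k_{j+1}<m$. Then $f_0[k]=f_j[k]=s_j[k']$, where $k'$ is $k$ with $k_{j+1}$ increased by one. Using the first and third families alternately, we reset the digits $k_j,\dots,k_1$ to zero and reach the generator $s_0[\,\cdot\,]$ of time $t+1$. If all digits equal $m$, then $f_0[k]=f_c[k]=0$. Together with $vs_0=uf_0$, this gives all the relations of $H'$.

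So $H'$ embeds in $P/\mathfrak d$. It has finite length, because inverting either $u$ or $v$ kills it. In degree $L-2$ it has dimension at least $(L-1)^2-L(L-2)=1$. Take a nonzero element of top degree. ∎

*Proof of Theorem 4.* We name the permuted variables $Y_i$, and take $m=\lfloor n/2c\rfloor+1$ and types $0,\dots,2c$. The ideal $\mathfrak d$ has $2c$ generators of the form $ga^m$, with $g$ linear and $a$ a variable. Replace the $\tau$-th of them by $g(a-P_\tau)$, and add all the $q(Y_i)$. This gives a symmetric ideal $I'\subset P[Y]$ generated in degree at most $4c+2$.

We claim that $P/\mathfrak d$ embeds in $P[Y]/I'$. Choose a factor with $m-1$ indices of each nonzero type. Averaging over the permutations of indices of equal nonzero type shows that
$$\mathbb K[P_1,\dots,P_{2c}]/(P_1^m,\dots,P_{2c}^m)$$
is a subring of this factor and a direct summand of it as a module. So it suffices to show, for any ring $S$ and any $g,a\in S$, that the natural map
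$$S/(ga^m)\longrightarrow S[x]/\big(x^m,\ g(a-x)\big)$$
is injective, and to apply this once for each $\tau$.

Suppose that $\sigma\in S$ equals $g(a-x)\sum_{i<m}\gamma_ix^i$ modulo $x^m$. Then $\sigma=ga\gamma_0$, and $g\gamma_{i-1}=ga\gamma_i$ for $1\leq i<m$. Hence $\sigma=ga^m\gamma_{m-1}$, which proves the claim.

Let $I$ be generated by the homogenizations of the generators of $I'$, using one more fixed variable $Z$. It is homogeneous both for the total degree and for the degree in $u,v$. The generators of the second term of the minimal resolution of $R/I$ have degree at most $\operatorname{reg}(R/I)+2$ in $u,v$.

Setting $Z=1$ gives a resolution of $P[Y]/I'$ that is free over $\mathbb K[u,v]$. So $\operatorname{Tor}_2^{\mathbb K[u,v]}(P[Y]/I',\mathbb K)$ vanishes above degree $\operatorname{reg}(R/I)+2$. This module consists of the elements killed by $u$ and $v$, shifted by two. Lemma 4 now gives $\operatorname{reg}I\geq L-1\geq(n/2c)^c$. ∎

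### 6.2. Two sets of variables

Let $S_n$ act diagonally on $\mathbb K[X_1,\dots,X_n,Y_1,\dots,Y_n]$, with no fixed variables.

**Theorem 5.** *There are constants $d_0$ and $c_0>0$ such that, for all large $n$, this ring contains a homogeneous symmetric ideal generated in degree at most $d_0$ with regularity at least $2^{2^{c_0n}}$.*

By Lemma 1, this is the largest possible growth, up to the value of $c_0$. We use two published results.

**(MM)** There is an even constant $w$ with the following property. For every $m$ there is an ideal $\mathfrak b_m\subset\mathbb K[W_1,\dots,W_s]$ with $s=O(m)$, generated by $O(m)$ differences of monomials of equal degree at most $w/2$, such that
$$\nu_{W_1}(\mathbb K[W]/\mathfrak b_m)\geq2^{2^m}.$$
This is the Mayr–Meyer lower bound for membership certificates [13, 3], homogenized with the variable $W_1$.

**(BM)** Let $I$ be a homogeneous ideal in a polynomial ring with $D$ variables, and let $O$ be the quotient. For every associated prime $\mathfrak p$ of $O$, the length of $H^0_{\mathfrak p}(O_{\mathfrak p})$ is at most $(\operatorname{reg}I)^D$ [2, Proposition 3.6].

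**Lemma 5.** *In the situation of (BM), $\nu_g(O)\leq(D+1)(\operatorname{reg}I)^D$ for every $g\in O$.*

*Proof.* Put $\ell=(\operatorname{reg}I)^D$. Let $H\subset O$ be a nonzero submodule killed by a power of $g$. Each minimal prime $\mathfrak p$ of its support contains $g$ and is associated to $O$. Moreover $H_{\mathfrak p}\subset H^0_{\mathfrak p}(O_{\mathfrak p})$, so $g^\ell H_{\mathfrak p}=0$. Thus $g^\ell H$ has smaller dimension than $H$. After $D+1$ steps we reach zero. ∎

*Proof of Theorem 5.* We build one symmetric system, independent of $m$, that reproduces $\mathfrak b_m$ near a suitable point. The $X$-coordinates of that point serve as addresses, which select the variables occurring in each equation.

*Step 1: constraints.* Let $\Phi_1,\dots,\Phi_\kappa\in\mathbb K[T_1,\dots,T_w]$ be the polynomials
$$T_1\cdots T_j-T_{j+1}\cdots T_{2j}\quad(1\leq j\leq w/2),\qquad T_1-T_\tau\quad(2\leq\tau\leq w).$$
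Introduce $w$ copies $W_{a,1},\dots,W_{a,w}$ of each variable $W_a$. Then $\mathbb K[W]/\mathfrak b_m$ is the quotient of $\mathbb K[W_{a,\tau}]$ by $O(m)$ *constraints* of the form
$$\Phi_\alpha(W_{a_1,1},\dots,W_{a_w,w}).$$
The second family of polynomials serves to identify the copies.

*Step 2: the ideal.* Use the types $0,\dots,2w+\kappa$. Write $\varepsilon'_\alpha=\varepsilon_{2w+\alpha}$ and $\eta'_\alpha=\eta_{2w+\alpha}$, and set
$$\mu=\eta'_\alpha(Y_j)\prod_{\tau=1}^{2w}\eta_\tau(Y_{i_\tau}).$$
Let $I'$ be generated by the $q(Y_i)$ and by the following polynomials, for all choices of indices:
$$\varepsilon'_\alpha(Y_j)\,\varepsilon'_\beta(Y_{j'})\big(\eta'_\alpha(Y_j)-\eta'_\beta(Y_{j'})\big)P_1\cdots P_{2w},\tag{4}$$
$$\mu\cdot\Big(X_j-\sum_{\tau=1}^w\big(X_{i_\tau}+2X_{i_{w+\tau}}\big)\Big),\tag{5}$$
$$\mu\cdot\Phi_\alpha\big(X_{i_1}-X_{i_{w+1}},\dots,X_{i_w}-X_{i_{2w}}\big).\tag{6}$$
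The degrees of these generators are at most an absolute constant $d_0$.

Put $z=X_1+\dots+X_n$. Homogenize each generator by multiplying its homogeneous components by suitable powers of $z$. The results generate a homogeneous symmetric ideal $I$. With $O=\mathbb K[X,Y]/I$, the ring
$$O'=\mathbb K[X,Y]/(I',z-1)$$
is the part of degree zero of $O[z^{-1}]$.

*Step 3: a factor and a point.* Assign types as follows.

- There is one index $(a,\tau)$ of type $\tau$ for each $a\leq s$ and $1\leq\tau\leq2w$.
- There is one index of type $2w+\alpha$ for each constraint that uses $\Phi_\alpha$.
- All remaining indices have type $0$, and there is at least one of them.

This is possible for some $m\geq c_1n$, where $c_1>0$ is an absolute constant and $n$ is large. If the constraint with index $j$ involves $a_1,\dots,a_w$, its *designated tuple* is given by $i_\tau=(a_\tau,\tau)$ and $i_{w+\tau}=(a_\tau,w+\tau)$.

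Define $\xi\in\mathbb K^n$ by
$$\xi_{(a,\tau)}=\xi_{(a,w+\tau)}=4^{aw+\tau}\quad(1\leq\tau\leq w),\qquad\xi_j=3\sum_{\tau=1}^w4^{a_\tau w+\tau}.$$
Choose the coordinates of type $0$ so that $z(\xi)=1$. By uniqueness of expansions in base $4$, the linear factor in (5) vanishes at $\xi$ exactly when $(i_1,\dots,i_{2w})$ is the designated tuple of $j$.

*Step 4: localization.* In the chosen factor, each nonzero $\mu$ is a monomial $t_jt_{i_1}\cdots t_{i_{2w}}$. The generators (4)–(6) are $\mathbb K[X]$-linear combinations of these monomials, all of degree $2w+1$ in $t$. The monomials therefore span a $\mathbb K[X]$-submodule $H$ of $O'$ whose only relations are (4)–(6) and $z=1$. Localize $H$ at $\xi$.

By (5), all these monomials vanish except one for each constraint $j$, namely the monomial $\mu_j$ of its designated tuple. Consequently $t_jP_1\cdots P_{2w}=\mu_j$. So (4) says exactly that all the $\mu_j$ are equal. Thus $H_\xi$ is cyclic, with annihilator generated by $z-1$ and the second factors of (5) and (6) at the designated tuples.

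The linear forms from (5) eliminate the variables $X_j$ attached to the constraints. The equation $z=1$ eliminates one variable of type $0$. In the coordinates
$$W_{a,\tau}=X_{(a,\tau)}-X_{(a,w+\tau)},$$
which vanish at $\xi$, the remaining relations are the constraints of Step 1. Hence $H_\xi$ is the localization of a polynomial ring over $\mathbb K[W]/\mathfrak b_m$ at a maximal ideal lying over the origin. As $\mathfrak b_m$ is homogeneous, $\mathbb K[W]/\mathfrak b_m$ embeds in $H_\xi$.

For $g=X_{(1,1)}-X_{(1,w+1)}$, (MM) now gives
$$2^{2^m}\leq\nu_g(H_\xi)\leq\nu_g(O')\leq\nu_g(O[z^{-1}])\leq\nu_g(O).$$
By Lemma 5, $2^{2^m}\leq(2n+1)(\operatorname{reg}I)^{2n}$. Since $m\geq c_1n$, the theorem follows for any $c_0<c_1$. ∎

## 7. Concluding comments and open questions

For generators of fixed degree, symmetry reduces the worst-case regularity from doubly exponential to polynomial in one set of variables. In two sets it gives no such reduction. With one set, Theorem 1 confines the part of the ideal not explained by invariants to a variety of bounded dimension. With two sets, the coordinates of a point can encode the Mayr–Meyer equations.

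Several questions remain open. The optimal exponent $C(d)$ lies between $(d-8)/4$ and $2^{O(d^2)}$, and our lower bound uses fixed variables. The exponents in Theorem 3 are too large for direct practical use. Finally, Theorem 1 holds in every characteristic, but the proof of Theorem 2 uses the semisimplicity of the group algebra. We do not know whether the polynomial bound holds in small characteristic.

## References

[1] S. Basu, C. Riener, Vandermonde varieties, mirrored spaces, and the cohomology of symmetric semi-algebraic sets, *Found. Comput. Math.* 22 (2022).

[2] D. Bayer, D. Mumford, What can be computed in algebraic geometry?, in *Computational Algebraic Geometry and Commutative Algebra*, Cambridge Univ. Press, 1993, 1–48.

[3] D. Bayer, M. Stillman, On the complexity of computing syzygies, *J. Symbolic Comput.* 6 (1988).

[4] H. Breloer, C. Riener, Symmetric and isotypic Hilbert series for symmetric ideals, arXiv:2606.18895.

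[5] L. Busé, A. Karasoulou, Resultant of an equivariant polynomial system with respect to the symmetric group, *J. Symbolic Comput.* 76 (2016).

[6] T. Dubé, The structure of polynomial ideals and Gröbner bases, *SIAM J. Comput.* 19 (1990).

[7] A. Escofet, C. Riener, H. Verdure, Alternant extraction in diagonal symmetric ideals, arXiv:2612.27716.

[8] J.-C. Faugère, G. Labahn, M. Safey El Din, É. Schost, T. X. Vu, Computing critical points for invariant algebraic systems, *J. Symbolic Comput.* 116 (2023).

[9] D. Gijswijt, Block diagonalization for algebra's associated with block codes, arXiv:0910.4515.

[10] D. V. Le, U. Nagel, H. D. Nguyen, T. Römer, Castelnuovo–Mumford regularity up to symmetry, *Int. Math. Res. Not.* (2021).

[11] L. Lovász, Stable sets and polynomials, *Discrete Math.* 124 (1994).

[12] I. G. Macdonald, *Notes on Schubert Polynomials*, LaCIM, Montréal, 1991.

[13] E. Mayr, A. Meyer, The complexity of the word problems for commutative semigroups and polynomial ideals, *Adv. Math.* 46 (1982).

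[14] P. Moustrou, C. Riener, H. Verdure, Symmetric ideals, Specht polynomials and solutions to symmetric systems of equations, *J. Symbolic Comput.* 107 (2021), 106–121.

[15] S. Murai, Betti tables of monomial ideals fixed by permutations of the variables, *Trans. Amer. Math. Soc.* 373 (2020).

[16] S. Murai, H. Ohsugi, K. Yanagawa, A note on the reducedness and Gröbner bases of Specht ideals, *Comm. Algebra* 50 (2022).

[17] C. Raicu, Regularity of $\mathfrak S_n$-invariant monomial ideals, *J. Combin. Theory Ser. A* 177 (2021).

[18] C. Riener, On the degree and half-degree principle for symmetric polynomials, *J. Pure Appl. Algebra* 216 (2012).

[19] C. Riener, M. Safey El Din, Real root finding for equivariant semi-algebraic systems, *Proc. ISSAC* (2018).

[20] V. Timofte, On the positivity of symmetric polynomial functions. Part I: General results, *J. Math. Anal. Appl.* 284 (2003).
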